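\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\smallskip\noindent{\bf Proof: }}{\hfill$\Box$\medskip}

\title{A short proof of the transitivity of horocycle flows for laminations
by hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(M,\cF)$ be a compact lamination by hyperbolic surfaces such that the
affine group acts minimally on its unit tangent bundle. Mart\'{\i}nez,
Matsumoto and Verjovsky proved that the horocycle flow has a dense orbit if
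some leaf is not simply connected. We deduce this from one product of three
$2\times2$ matrices and Baire's theorem, with no assumption on the leaves.
We also give short proofs of their conditions for the minimality of the
affine action.
\end{abstract}

\section{Introduction}

Hedlund showed in 1936 that every horocycle is dense in the unit tangent
bundle of a compact hyperbolic surface (see \cite{Hedlund}). That bundle is a
homogeneous space of $PSL(2,\R)$, and the horocycle flow is the action of the
unipotent subgroup $U$. When the surface is replaced by a compact lamination
by hyperbolic surfaces, $PSL(2,\R)$ still acts on the unit tangent bundle, but
now it has one orbit for each leaf. Density of the leaves is then too weak to
give Hedlund's conclusion. It does not even imply the minimality of the action
of the affine group $B$, which combines the geodesic and horocycle flows.

This setting was studied by Mart\'{\i}nez, Matsumoto and Verjovsky in
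\cite{MMV}. Their main theorem says that {\em for a compact minimal lamination
by hyperbolic surfaces, if the $B$-action is minimal and some leaf is not
simply connected, then the horocycle flow is topologically transitive}. Their
proof finds a closed geodesic in that leaf and supposes that a horocycle
through it is not dense. Zorn's lemma then gives a global section of the
geodesic flow, which is excluded by lifting a homotopy between $v\mapsto -v$
and the identity to an infinite cyclic covering. Matsumoto \cite{Matsumoto}
simplified this last step for foliated manifolds. Minimality of the horocycle
flow has been obtained in several cases: for minimal homogeneous Lie
foliations (see \cite{AD1}), for minimal laminations without simply connected
leaves (see \cite{ADMV}), and for codimension one foliations with minimal
$B$-action (see \cite{Matsumoto}).

In this paper we prove the transitivity theorem directly, by showing that the
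closure of any nonempty $U$-invariant open set contains a $B$-orbit. Closed
geodesics, minimal sets, sections and coverings play no role, and so the
hypothesis on the leaves disappears. This is Theorem \ref{theorem:main}. Its
proof is independent of Section \ref{section:B} and can be read right after
Section \ref{section:laminations}. The density of horocycles through closed
geodesics and the absence of synchronized sections, also proved in \cite{MMV},
come out as corollaries, and we add a converse. Section \ref{section:B}
recovers the conditions given in \cite{MMV} for the $B$-action to be minimal,
without Brownian motion.

The matrix product that we use is classical. It is the usual way to see that,
in a unitary representation of $SL(2,\R)$, a vector fixed by $U$ is fixed by
$B$. This is a case of the Mautner phenomenon (see \cite{Moore} and
\cite{Bekka-Mayer}). Limits of double cosets $Ug_nU$, with $g_n$ tending to
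the identity, are also the basis of Margulis's approach to unipotent flows on
homogeneous spaces (see \cite{Ghys}). Our contribution is the observation that
this computation applies to invariant open sets of an arbitrary compact
$PSL(2,\R)$-space. We know of no earlier proof of Theorem \ref{theorem:main}
that covers general laminations with simply connected leaves.

\section{Laminations by hyperbolic surfaces and their flows}
\label{section:laminations}

\subsection{The unit tangent bundle}

Write $G=PSL(2,\R)$, and identify $G$ with the unit tangent bundle of the
hyperbolic plane $\HH$. A compact {\em lamination by hyperbolic surfaces}
$(M,\cF)$ is a nonempty compact metrizable space with an atlas of charts of
the form $(\mbox{disk in }\HH)\times(\mbox{transversal})$, whose changes of
coordinates are
\begin{equation}\label{eq:charts}
(z,\tau)\mapsto(\gamma(\tau)z,\,h(\tau)),\qquad \gamma(\tau)\in G.
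\end{equation}
The disks fit together into hyperbolic surfaces, the {\em leaves}, and $\cF$
is {\em minimal} if each leaf is dense. A {\em holonomy invariant measure} is
a nonzero family of Radon measures on the transversals which is preserved by
the maps $h$.

The unit vectors tangent to the leaves form a circle bundle $\hat M$ over $M$,
which is compact and metrizable. Its changes of coordinates are again given by
(\ref{eq:charts}), now with $z\in G$. They commute with right translations,
which define a continuous right action of $G$ on $\hat M$ with discrete
stabilizers. The $G$-orbits are the unit tangent bundles of the leaves, and
the fibers over $M$ are the orbits of the rotation group $R=PSO(2)$. In
particular, $\cF$ is minimal exactly when the $G$-action is {\em minimal},
that is, when all its orbits are dense.

\subsection{The geodesic and horocycle flows}

Put
$$
d_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
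u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
v_c=\begin{pmatrix}1&0\\c&1\end{pmatrix}.
$$
The {\em geodesic flow} and the {\em horocycle flow} are the actions on
$\hat M$ of the groups $D=\{d_t\}$ and $U=\{u_s\}$. They are related by
\begin{equation}\label{eq:commutation}
u_sd_t=d_tu_{se^{-t}}.
\end{equation}
The {\em affine group} $B=DU$ is the upper triangular subgroup of $G$, and its
orbits form the {\em central stable foliation}. A flow is {\em topologically
transitive} if it has a dense orbit.

\section{Invariant sets of the central stable foliation}
\label{section:B}

This section is not needed for the transitivity theorem. Its purpose is to say
when the hypothesis of that theorem holds. The corresponding results of
\cite{MMV} rest on an argument of Ghys involving harmonic measures and
Brownian paths. The lemma below is a counterpart of that argument for
$B$-invariant measures. The two kinds of measures correspond to each other
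(see \cite{Bakhtin-Martinez}), but we do not use this fact.

Let $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. This
element has order two in $G$ and normalizes $D$. Recall that $G=BR$ and that
$G\setminus B=BwU=UwB$. Suppose that $\cF$ is minimal and that
$Y\subset\hat M$ is nonempty, closed and $B$-invariant. Then $YG=YR$ is
compact and $G$-invariant, so
\begin{equation}\label{eq:bruhat}
\hat M=YG=Y\cup YwU.
\end{equation}

\begin{lemma}\label{lemma:null}
Let $\cF$ be minimal, and let $Y\neq\hat M$ be a closed $B$-invariant set.
Then $\mu(YwU)=0$ for every $B$-invariant probability measure $\mu$ on
$\hat M$.
\end{lemma}

\begin{proof}
The set $Z=Yw$ is closed and $D$-invariant. For $r>0$ let
$Z_r=\{zu_s:\ z\in Z,\ |s|\leq r\}$. By (\ref{eq:commutation}) we have
$Z_rd_t=Z_{re^{-t}}$, so $\mu(Z_r)$ does not depend on $r$. Letting $r\to0$
and $r\to\infty$ gives $\mu(Z)=\mu(ZU)$. Hence each translate $Zu_s$ has full
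measure in $ZU$.

If $\mu(ZU)>0$, there is therefore a point $z\in\bigcap_{s\in\Q}Zu_s$. As $Z$
is closed, $zU\subset Z$, and so $zUwB\subset ZwB=Y$. But $UwB$ is dense in
$G$ and $zG$ is dense in $\hat M$. Thus $Y=\hat M$, a contradiction.
\end{proof}

\begin{theorem}[Mart\'{\i}nez, Matsumoto, Verjovsky]\label{theorem:B}
For a compact minimal lamination by hyperbolic surfaces, the following hold.
\begin{itemize}
\item[(i)] The only closed $B$-invariant set that meets every fiber of
$\hat M\to M$ in at least two points is $\hat M$.
\item[(ii)] The $B$-action has only one minimal set.
\item[(iii)] If there is a holonomy invariant measure, the $B$-action is
minimal.
\end{itemize}
\end{theorem}

\begin{proof}
The group $B$ is solvable, hence amenable, so it preserves a probability
measure $\mu$ on $\hat M$.

(i) If $Y$ is such a set, every point of $\hat M$ can be written as $yk$ with
$y\in Y$ and $k\in R\setminus\{e\}\subset BwU$. Thus $YwU=\hat M$, and Lemma
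\ref{lemma:null} forces $Y=\hat M$.

(ii) By (\ref{eq:bruhat}) and Lemma \ref{lemma:null}, every nonempty closed
$B$-invariant set has full measure, so it contains the support of $\mu$. This
support is therefore the unique minimal set.

(iii) In each chart of $\hat M$, take the product of the Haar measure of $G$
with the holonomy invariant measure. Since Haar measure is left invariant,
these products agree under (\ref{eq:charts}) and define a finite measure on
$\hat M$. Since Haar measure is also right invariant, the result is
$G$-invariant, and so its support is $\hat M$. Normalize it and use it as
$\mu$ in the proof of (ii).
\end{proof}

\section{Dense orbits of the laminated horocycle flow}
\label{section:U}

We now prove the transitivity theorem.

\begin{theorem}\label{theorem:main}
Let $(M,\cF)$ be a compact lamination by hyperbolic surfaces such that $B$
acts minimally on $\hat M$. Then the horocycle flow is topologically
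transitive, and the points with dense horocycle orbit form a dense $G_\delta$
subset of $\hat M$.
\end{theorem}

\begin{proof}
Let $W\subset\hat M$ be nonempty, open and $U$-invariant. We show that $W$ is
dense.

By compactness, there are points $x,y\in\hat M$ and positive times
$s_n\to\infty$ such that $xu_{s_n}\to y$. The dense set $yB=yDU$ meets $W$, so
$yd_t\in W$ for some $t$. By (\ref{eq:commutation}) we may replace $x,y,s_n$
by $xd_t,yd_t,s_ne^{-t}$, and so assume that $y\in W$.

Take any
$\beta=\left(\begin{smallmatrix}a&b\\0&1/a\end{smallmatrix}\right)\in B$, and
put $c_n=(a-1)/s_n$ and $r_n=(b-s_n)/a$. Then $c_n\to0$ and
$$
u_{s_n}v_{c_n}u_{r_n}
=\begin{pmatrix}a&s_n\\c_n&1\end{pmatrix}
 \begin{pmatrix}1&r_n\\0&1\end{pmatrix}
=\begin{pmatrix}a&b\\c_n&(1+bc_n)/a\end{pmatrix}
\longrightarrow\beta.
$$
The points $xu_{s_n}v_{c_n}$ converge to $y$, so they lie in $W$ for large
$n$. By $U$-invariance, so do the points $xu_{s_n}v_{c_n}u_{r_n}$, which
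converge to $x\beta$. Hence $\overline W$ contains the dense set $xB$, and $W$
is dense.

Finally, let $\{V_i\}$ be a countable base of nonempty open sets of $\hat M$.
The set of points with dense $U$-orbit is $\bigcap_iV_iU$. Each $V_iU$ is open
and $U$-invariant, hence dense, and Baire's theorem completes the proof.
\end{proof}

\begin{remark}
The proof applies word for word to any continuous action of $PSL(2,\R)$ on a
compact metrizable space for which $B$ acts minimally.
\end{remark}

The argument in \cite{MMV} establishes two further facts, which we can now
deduce from the theorem. As in that paper, a {\em synchronized global
transverse section} is a closed set $K\subset\hat M$ such that, for some fixed
$T>0$ and every $x\in\hat M$, the set $\{t:\ xd_t\in K\}$ is a coset of $T\Z$.

\begin{corollary}
Suppose that $B$ acts minimally on $\hat M$.
\begin{itemize}
\item[(i)] If $K$ is nonempty, closed and $U$-invariant, and $Kd_T=K$ for some
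$T>0$, then $K=\hat M$. In particular, the horocycle through any periodic
point of the geodesic flow is dense.
\item[(ii)] There is no synchronized global transverse section.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By (\ref{eq:commutation}), each $Kd_t$ is closed and $U$-invariant. The
set $KD=\bigcup_{0\leq t\leq T}Kd_t$ is compact and $B$-invariant, so it is
$\hat M$. Some $Kd_t$ therefore contains a point with dense $U$-orbit. Then
$Kd_t=\hat M$, and $K=\hat M$. If $xd_T=x$, this applies to $K=\overline{xU}$.

(ii) Given such a section $K$, define $p:\hat M\to\R/T\Z$ by $p(zd_t)=t$ for
$z\in K$. The graph of $p$ is a continuous image of $K\times[0,T]$, so it is
closed and $p$ is continuous. By (\ref{eq:commutation}) and the compactness of
$\hat M$,
$$
p(xu_s)-p(x)=p(xd_tu_{se^{-t}})-p(xd_t)\longrightarrow0
\qquad\mbox{as } t\to+\infty.
$$
So $p$ is constant along horocycles. One of them is dense, so $p$ is constant.
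This is absurd, since $p$ is onto.
\end{proof}

The hypothesis that remains in Theorem \ref{theorem:main} is also necessary.
The reason is that closed $B$-invariant sets attract all horocycles, a
phenomenon that Alcalde Cuesta and Dal'Bo observed for certain flat projective
bundles (see \cite[Theorem C]{AD2}).

\begin{proposition}
For a compact minimal lamination by hyperbolic surfaces, the horocycle flow is
topologically transitive if and only if the $B$-action is minimal.
\end{proposition}

\begin{proof}
One implication is Theorem \ref{theorem:main}. For the other, suppose that
$xU$ is dense and that $Y\neq\hat M$ is nonempty, closed and $B$-invariant.
Then $xU$ does not meet $Y$. By (\ref{eq:bruhat}), after moving $x$ along its
horocycle, we have $x\in Yw$. For $s\neq0$,
$$
wu_s=\begin{pmatrix}1/s&-1\\0&s\end{pmatrix}v_{1/s}\in Bv_{1/s},
$$
so $xu_s\in Yv_{1/s}$. All limit points of $xu_s$ as $|s|\to\infty$ thus lie
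in $Y$, and hence $\hat M=xU\cup Y$. It follows that $xU=\hat M\setminus Y$ is
open. If $\Gamma$ is the stabilizer of $x$, then
$\Gamma U=\{g\in G:\ xg\in xU\}$ is open in $G$. But $\Gamma$ is countable, so
$\Gamma U$ has Haar measure zero, a contradiction.
\end{proof}

We close with a family of laminations which have no closed geodesics.

\begin{example}
{\rm Let $\Gamma\subset G$ be the fundamental group of a compact hyperbolic
surface. Let it act freely and minimally on a compact metrizable space $X$,
preserving a probability measure. Then $M=\Gamma\backslash(\HH\times X)$ is a
minimal lamination with a holonomy invariant measure, and all its leaves are
planes. By Theorems \ref{theorem:B} and \ref{theorem:main}, its horocycle flow
is topologically transitive.}
\end{example}

It is asked in \cite{MMV} whether minimality of the $B$-action makes
{\em every} horocycle dense. Theorem \ref{theorem:main} gives density for a
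residual set of points, and does not settle that question.

\end{document}
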